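\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Continuity via a mixed derivative]{Continuity of infinitely degenerate weak solutions via a mixed derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedi\u{\i}'s operator $\partial_x^2+f(x)^2\partial_y^2$, with $f$ smooth and positive off the origin, is hypoelliptic however fast $f$ vanishes at the origin. The Trace Method Theorem of Korobenko and Sawyer is a counterpart for planar equations $\nabla^{\tr}\mathcal{A}\nabla u=\phi$ with a measurable matrix $\mathcal{A}$ comparable to $\operatorname{diag}(1,f(x)^2)$. It derives local boundedness of weak solutions from a maximum principle, and also continuity when $\mathcal{A}$ depends only on $x$ and $\phi$ is uniformly continuous in $y$.

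We give a short proof of this theorem that uses no De Giorgi--Nash--Moser theory and no geometry of control balls. Continuity comes from one energy estimate for $u_{xy}$ and an explicit barrier. The proof applies to any bounded measurable $f$ that is positive almost everywhere, and when $\mathcal{A}$ depends only on $x$ it gives continuity for all bounded measurable $\phi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A 1971 theorem of Fedi\u{\i} \cite{Fe} states that
\begin{equation*}
\frac{\partial^2}{\partial x^2}+f(x)^2\frac{\partial^2}{\partial y^2}
\end{equation*}
is hypoelliptic whenever $f$ is smooth and positive off the origin. The rate at which $f$ vanishes plays no role, in contrast with the three dimensional examples of Kusuoka and Stroock \cite{KuStr}.

For rough coefficients, the corresponding question is whether weak solutions of
\begin{equation}
\mathcal{L}u\equiv\nabla^{\tr}\mathcal{A}(x,y,u)\nabla u=\phi,\qquad
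\mathcal{A}\approx D_f\equiv\begin{bmatrix}1&0\\0&f(x)^2\end{bmatrix},
\label{eq}
\end{equation}
are locally bounded and continuous. Korobenko, Rios, Sawyer and Shen \cite{KoRiSaSh}, \cite{KoRiSaSh2} obtained such results by De Giorgi and Moser iteration, under restrictions on the rate of vanishing of $f$. Korobenko and Sawyer \cite{KoSa} then proved a homogeneous maximum principle and their Trace Method Theorem. Together these show, for $\phi=0$ and every `structured' $f$, that weak solutions are locally bounded, and are continuous if $\mathcal{A}=A(x)$. Their proof, the only one of which we are aware, has eight steps. It selects horizontal lines with a Hilbert space valued maximal function, follows the ellipticity constant through the classical H\"older estimate on balls approaching the $y$-axis, and applies a maximum principle to vertical differences of $u$.

Our purpose is to give a short and self-contained proof of both theorems. Local boundedness takes one application of Fatou's lemma. Continuity, for $L=\nabla^{\tr}A(x)\nabla$, rests on two observations.

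The first is that there are cutoff functions with $|(\zeta_x,f\zeta_y)|\leq Cf$. With such a cutoff, the Caccioppoli inequality for $u_y$ has on its right side only $\int f^2u_y^2$, which is part of the energy of $u$, and $\int(\phi/f)^2$. If the latter is finite, then $u_{xy}\in L^2_{\mathrm{loc}}$, and two integrations show that $u$ is H\"older continuous. The second observation is that the part of a bounded $\phi$ that lives where $f$ is small changes $u$ by a uniformly small amount. This is seen by comparison with a function of $x$ alone.

The argument needs fewer hypotheses than that of \cite{KoSa}, as Table \ref{table} indicates.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \cite[Theorem 3]{KoSa} & Theorem \ref{main}(2) below\\ \hline
degeneracy $f$ & structured & locally bounded, positive a.e.\\ \hline
data $\phi$ & $L^q$ growth, uniformly continuous in $y$ & $\phi_0(x)+\psi$, \ $\phi_0\in L^1$, $\psi\in L^\infty$\\ \hline
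maximum principles & two are assumed & none is assumed\\ \hline
\end{tabular}
\smallskip
\caption{Hypotheses for continuity when $\mathcal{A}=A(x)$}
\label{table}
\end{table}

Each tool has a history. The plan of enclosing a point in a rectangle on whose boundary $u$ is bounded, and the use of translation invariance in $y$, are taken from \cite{KoSa}. Combining the maximum principle with the one dimensional Sobolev inequality on a well chosen closed curve is a classical planar device going back to Lebesgue. It is used for degenerate equations by Bella and Sch\"affner \cite[Proposition 1]{BeSc}, who assume that the reciprocal of the least eigenvalue is integrable, and who refer to \cite{FrSeSe} for a similar argument. The difference quotient method is Nirenberg's \cite{Nir}, and its use for uniformly elliptic coefficients depending measurably on one variable is familiar from the theory of laminates \cite{ChKiVe}, \cite{LiNi}. Product cutoffs whose $x$-derivative avoids the degeneracy are standard for smooth operators of Fedi\u{\i} type; see for example \cite{RiSaWh}. Our contribution is to combine these tools with a splitting of the data according to the size of $f$.

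After some preliminaries and the statements, Section \ref{sec max} proves the maximum principle and Section \ref{sec trace} proves the Trace Method Theorem.

\subsection{Preliminaries}

Throughout, $\Omega\subset\mathbb{R}^2$ is a bounded open set, rectangles are open with sides parallel to the axes, and
\begin{equation*}
f:\mathbb{R}\rightarrow[0,\infty)\ \text{ is measurable, locally bounded, and positive almost everywhere.}
\end{equation*}
Put $|\xi|_f^2=\xi_1^2+f(x)^2\xi_2^2$. We assume that for some $0<\lambda\leq\Lambda$,
\begin{equation}
\xi^{\tr}\mathcal{A}(x,y,z)\xi\geq\lambda|\xi|_f^2,\qquad
|\eta^{\tr}\mathcal{A}(x,y,z)\xi|\leq\Lambda|\eta|_f|\xi|_f,
\label{struc}
\end{equation}
for a.e. $(x,y)\in\Omega$ and all $z,\xi,\eta$. For symmetric matrices this is the condition $\mathcal{A}\approx D_f$.

Let $W(\Omega)=W_f^{1,2}(\Omega)$ be the Hilbert space of all $v\in L^2(\Omega)$ for which the distributions $\partial_xv$ and $\partial_y(fv)$ lie in $L^2(\Omega)$. Such a $v$ is locally in $H^1$ on almost every horizontal and almost every vertical line, and we write
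\begin{equation*}
\nabla_fv=(v_x,fv_y),\qquad \|v\|_{W(\Omega)}^2=\int_\Omega\left(v^2+|\nabla_fv|^2\right).
\end{equation*}
The product rule and the formula $\nabla(v-\ell)_+=\mathbf{1}_{\{v>\ell\}}\nabla v$ hold because they hold on lines. Let $W_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $W(\Omega)$. It contains $H_0^1(\Omega)$, since $f$ is bounded on $\Omega$. We need three elementary facts.

\begin{enumerate}
\item[(a)] \emph{Every $v\in W(\Omega)$ with compact support lies in $W_0(\Omega)$.} Indeed, mollification in $y$ alone commutes with $\nabla_f$, and approximates $v$ by compactly supported $H^1$ functions.

\item[(b)] \emph{If $v\in W_0(\Omega)$, then $\|v\|_{L^2}\leq\operatorname{diam}(\Omega)\|v_x\|_{L^2}$.} This follows by integrating along horizontal lines.

\item[(c)] \emph{If $v_k\rightarrow v$ in $W(\Omega)$, where $v_k$ is Lipschitz on $\overline{\Omega}$ and $v_k\leq0$ on $\partial\Omega$, then $v_+\in W_0(\Omega)$.} Indeed, the functions $(v_k)_+\in H^1_0(\Omega)$ are bounded in $W_0(\Omega)$ and tend to $v_+$ in $L^2$. A subsequence converges weakly in $W_0(\Omega)$, and its limit must be $v_+$.
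\end{enumerate}

For $\phi\in L^1_{\mathrm{loc}}(\Omega)$, a \emph{weak solution} of (\ref{eq}) is a function $u\in W(\Omega)$ such that
\begin{equation}
\int(\nabla w)^{\tr}\mathcal{A}\nabla u=-\int\phi w,\qquad w\in C_c^\infty(\Omega),
\label{weak}
\end{equation}
where $\mathcal{A}=\mathcal{A}(x,y,u(x,y))$ is understood to be measurable. If $\phi\in L^2(\Omega)$, then (\ref{weak}) extends to all $w\in W_0(\Omega)$. We call $u$ a \emph{weak subsolution} of $\mathcal{L}u=0$ if the left side of (\ref{weak}) is at most $0$ for all nonnegative $w\in W_0(\Omega)$. Suprema over open sets are essential suprema, and
\begin{equation*}
\sup_{\partial\Omega}u\equiv\inf\{\ell\in\mathbb{R}:(u-\ell)_+\in W_0(\Omega)\}.
\end{equation*}

\begin{definition}
\label{def MPP}The equation $\mathcal{L}v=\phi$ has the \emph{Maximum Principle Property} ($\mathcal{MPP}$) in $\Omega$ if to each rectangle $R\Subset\Omega$ there corresponds a constant $C_R$ such that all weak solutions $v$ satisfy
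\begin{equation*}
\sup_R(\pm v)\leq\sup_{\partial R}(\pm v)+C_R.
\end{equation*}
\end{definition}

This is \cite[Definition 5]{KoSa} in the form in which it is applied there; see Remark \ref{rem MPP}.

Structured geometries \cite[Definition 1]{KoSa} enter only when we compare moduli of continuity. All we use is that a structured $f$ is even, is continuous and increasing on some interval $(0,R_0)$ with $f(0+)=0$, and, the operator being elliptic off the $y$-axis, has a positive lower bound on each compact set not containing $0$. The modulus $\omega_f$ of \cite[Step six]{KoSa} is a sum of three positive terms. Keeping only the first, we have for small $\delta>0$
\begin{equation}
\omega_f(\delta)\geq\Gamma_f^{-1}(\delta)^\gamma,\qquad
\Gamma_f(\beta)\equiv\beta\exp\left(-\exp\frac{C'}{f(\beta)^2}\right),
\label{omega}
\end{equation}
where $0<\gamma<\frac12$ and $C'>0$ are constants. As usual, $u\in Lip_\omega$ means that $|u(P)-u(P')|\leq C\omega(|P-P'|)$.

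\subsection{Statement of the two main results}

The first result contains \cite[Theorem 2]{KoSa}. In $\mathbb{R}^n$ the definitions above are to be read with $\nabla_f=(\partial_1,\dots,\partial_{n-1},f(x_1)\partial_n)$.

\begin{theorem}[homogeneous maximum principle]
\label{max}If $u$ is a weak subsolution of $\mathcal{L}u=0$ in an open set $\Omega\subset\mathbb{R}^n$, $n\geq2$, then $\sup_\Omega u\leq\sup_{\partial\Omega}u$.
\end{theorem}

Conclusions (1) and (3) of the second result contain the two conclusions of the Trace Method Theorem \cite[Theorem 3]{KoSa}. The $L^q$ growth condition imposed there on $\phi$ is not needed, and (2) and (3) assume no maximum principle.

\begin{theorem}[Trace Method Theorem, strengthened]
\label{main}Let $u\in W(\Omega)$ be a weak solution of $\mathcal{L}u=\phi$ in $\Omega\subset\mathbb{R}^2$, where $\phi\in L^1_{\mathrm{loc}}(\Omega)$.

\begin{enumerate}
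\item If the equation has the $\mathcal{MPP}$ in $\Omega$, then $u$ is locally bounded. This is always the case when $\phi=0$.

\item Suppose that $\mathcal{A}=A(x)$, and that on a rectangle $Q=I\times J\Subset\Omega$ we have $\phi=\phi_0(x)+\psi(x,y)$ with $\phi_0\in L^1(I)$ and $|\psi|\leq M$. Then $u$ has a continuous representative in $Q$. For every rectangle $Q'\Subset Q$, all $P,P'\in Q'$ and all $0<t\leq1$,
\begin{equation}
|u(P)-u(P')|\leq CM|E_t|+C\left(\|u\|_{W(Q)}+\|\phi_0\|_{L^1(I)}+\frac Mt\right)|P-P'|^{1/2},
\label{modulus}
\end{equation}
where $E_t=\{x\in I:f(x)<t\}$ and $C$ depends only on $f,\lambda,\Lambda,Q,Q'$.

\item Suppose that $\mathcal{A}=A(x)$ and that $f$ is structured. If $\phi$ has modulus of continuity $\rho$ in $y$, uniformly in $x$, then
\begin{equation*}
u\in Lip_{\omega_f}(\Omega')\subset Lip_{\max\{\omega_f,\rho\}}(\Omega')\qquad\text{for all }\Omega'\Subset\Omega.
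\end{equation*}
We also have $u\in Lip_{\omega_f}(\Omega')$ if instead $\phi$ is locally bounded.
\end{enumerate}
\end{theorem}

\section{Proof of the homogeneous maximum principle in $\mathbb{R}^n$}
\label{sec max}

We use the classical test function, as in \cite{KoSa}, but no Sobolev inequality. Suppose that $w=(u-\ell)_+\in W_0(\Omega)$. Then
\begin{equation*}
\lambda\int|\partial_1w|^2\leq\int(\nabla w)^{\tr}\mathcal{A}\nabla w=\int(\nabla w)^{\tr}\mathcal{A}\nabla u\leq0.
\end{equation*}
Since $w\in W_0(\Omega)$, its extension by zero is therefore a function in $L^2(\mathbb{R}^n)$ that is independent of $x_1$. Hence $w=0$, that is, $u\leq\ell$. Taking the infimum over $\ell$ proves Theorem \ref{max}.

\section{Proof of the Trace Method Theorem in $\mathbb{R}^2$}
\label{sec trace}

There are four steps. Step one proves Conclusion (1) of Theorem \ref{main}. The other three, which do not depend on it, prove Conclusions (2) and (3).

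\subsection{Local boundedness of weak solutions}

\subsubsection{Step one (almost every square)}

The following lemma does not involve the equation.

\begin{lemma}
\label{squares}Let $Q_r$ be the square with center $(x_0,y_0)$ and side $2r$, and let $Q_{r_0}\Subset\Omega$. If $u\in W(\Omega)$, then $\sup_{\partial Q_r}(\pm u)<\infty$ for almost every $r\in(0,r_0)$.
\end{lemma}

\begin{proof}
Applying (a) to the product of $u$ and a cutoff, we find smooth functions $u_k$ on the plane with $u_k\rightarrow u$ in $W(Q_{r_0})$. By Fatou's lemma and Fubini's theorem,
\begin{equation*}
\int_0^{r_0}\left\{\liminf_{k\rightarrow\infty}\int_{\partial Q_r}\left(u_k^2+|\nabla_fu_k|^2\right)ds\right\}dr\leq\|u\|_{W(Q_{r_0})}^2.
\end{equation*}
So for almost every $r$ the expression in braces is finite and both numbers $f(x_0\pm r)$ are positive. Fix such an $r$. Since $f$ is a positive constant on each vertical side of $Q_r$, a subsequence of $\{u_k\}$ is bounded in $H^1$ of each of the four sides. By the one dimensional Sobolev inequality, there is $\ell<\infty$ with $|u_k|\leq\ell$ on $\partial Q_r$ along this subsequence. Now (c) gives $(\pm u-\ell)_+\in W_0(Q_r)$.
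\end{proof}

The $\mathcal{MPP}$ on one such square shows that a weak solution is bounded near the arbitrary point $(x_0,y_0)$. When $\phi=0$, the $\mathcal{MPP}$ holds with $C_R=0$: for a solution $v$, apply Theorem \ref{max} to $\pm v$ and the linear operator with matrix $\mathcal{A}(x,y,v(x,y))$. This proves Conclusion (1).

\subsection{Continuity of weak solutions}

From now on $L=\nabla^{\tr}A(x)\nabla$, the rectangles $Q'=I'\times J'\Subset Q=I\times J$ are fixed, and $C$ denotes constants depending only on $f,\lambda,\Lambda,Q,Q'$.

\subsubsection{Step two (the mixed derivative)}

\begin{lemma}
\label{mixed}Let $u\in W(Q)$ be a weak solution of $Lu=g$ in $Q$, where $N\equiv\|g/f\|_{L^2(Q)}<\infty$. Then, after modification on a null set,
\begin{equation*}
|u(P)-u(P')|\leq C\left(\|u\|_{W(Q)}+N\right)|P-P'|^{1/2},\qquad P,P'\in Q'.
\end{equation*}
\end{lemma}

\begin{proof}
The function $s(x)=\int_0^xf$ is Lipschitz and strictly increasing on $I$. Choose $\theta\in C_c^\infty(s(I))$ and $\eta\in C_c^\infty(J)$, with values in $[0,1]$ and equal to $1$ on $s(I')$ and $J'$ respectively. Then $\zeta(x,y)=\theta(s(x))\eta(y)$ is Lipschitz, has compact support in $Q$, equals $1$ on $Q'$, and satisfies
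\begin{equation}
|\nabla_f\zeta|\leq Cf.
\label{cutoff}
\end{equation}

Write $D_hu(x,y)=\frac1h\left(u(x,y+h)-u(x,y)\right)$. For small $h>0$ put
\begin{equation*}
v=D_hu,\qquad w=\zeta^2v,\qquad X=\|\nabla_f(\zeta v)\|_{L^2},\qquad Y=\|v\nabla_f\zeta\|_{L^2}.
\end{equation*}
A difference quotient is bounded in $L^2$ by the corresponding derivative, and $D_h$ commutes with multiplication by $f$. Thus (\ref{cutoff}) gives
\begin{equation}
Y\leq C\|fu_y\|_{L^2(Q)}\leq C\|u\|_{W(Q)}.
\label{Y}
\end{equation}
Since $g\in L^2(Q)$, fact (a) allows us to test the equation with $D_{-h}w$. As $A$ does not depend on $y$, the result is
\begin{equation*}
\int(\nabla w)^{\tr}A\nabla v=\int gD_{-h}w\leq N\|fw_y\|_{L^2}.
\end{equation*}
Insert $\nabla w=\zeta\left(\nabla(\zeta v)+v\nabla\zeta\right)$ and $\zeta\nabla v=\nabla(\zeta v)-v\nabla\zeta$, and use (\ref{struc}), to obtain
\begin{equation*}
\lambda X^2-2\Lambda XY-\Lambda Y^2\leq N(X+Y).
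\end{equation*}
Hence $X\leq C(Y+N)$, and by (\ref{Y}) we have $X\leq C(\|u\|_{W(Q)}+N)$ uniformly in $h$.

Next, $D_h(\zeta u)=\zeta v+(D_h\zeta)\,u(x,y+h)$, and both $D_h\zeta=\theta(s(x))D_h\eta$ and its $x$-derivative are bounded uniformly in $h$. Therefore $\|D_h\partial_x(\zeta u)\|_{L^2}\leq X+C\|u\|_{W(Q)}$. Letting $h\rightarrow0$, we find that the distribution $G=\partial_y\partial_x(\zeta u)$, which is supported in $Q$, lies in $L^2$ with
\begin{equation*}
\|G\|_{L^2}\leq C\left(\|u\|_{W(Q)}+N\right).
\end{equation*}
Because $\zeta u$ has compact support,
\begin{equation*}
(\zeta u)(x,y)=\iint_{(-\infty,x)\times(-\infty,y)}G\qquad\text{almost everywhere.}
\end{equation*}
Within $Q$, the quadrants with corners $P$ and $P'$ differ by a set of area at most $C|P-P'|$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsubsection{Step three (a barrier)}

Data depending only on $x$ can be integrated explicitly. Write $I=(a,b)$, let $A_{11}\geq\lambda$ be the upper left entry of $A$, and for $g\in L^1(I)$ define
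\begin{equation*}
Tg(x)=\int_x^b\frac1{A_{11}(r)}\left(\int_a^rg\right)dr.
\end{equation*}
Regard $Tg$ as a function on $Q$. The vector field $A\nabla Tg$ does not depend on $y$, and its first component is $-\int_a^xg$. Consequently
\begin{equation}
L(Tg)=-g,\qquad\|Tg\|_{L^\infty}+\|(Tg)'\|_{L^\infty}\leq C\|g\|_{L^1(I)},\qquad Tg\geq0\ \text{ if }g\geq0.
\label{T}
\end{equation}

\begin{lemma}
\label{barrier}Let $E\subset I$ be measurable and let $|\psi|\leq M$ in $Q$. Then $Lu_1=\mathbf{1}_E(x)\psi$ has a weak solution in $Q$ with
\begin{equation*}
\|u_1\|_{W(Q)}\leq CM\qquad\text{and}\qquad\|u_1\|_{L^\infty(Q)}\leq CM|E|.
\end{equation*}
\end{lemma}

\begin{proof}
By (\ref{struc}) and (b), the Lax--Milgram theorem gives a solution $u_1\in W_0(Q)$ satisfying the first bound. Let $B=M\,T\mathbf{1}_E$. By (\ref{T}),
\begin{equation*}
L(\pm u_1-B)=(M\pm\psi)\mathbf{1}_E\geq0,
\end{equation*}
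so $\pm u_1-B$ are weak subsolutions. Since $u_1$ is a limit of functions in $C_c^\infty(Q)$ and $B$ is Lipschitz and nonnegative, (c) shows that $(\pm u_1-B)_+\in W_0(Q)$. Theorem \ref{max} now gives $|u_1|\leq B\leq CM|E|$.
\end{proof}

\subsubsection{Step four (splitting the data)}

Let $u$ and $\phi=\phi_0+\psi$ be as in Conclusion (2), and let $0<t\leq1$. Take $u_1$ from Lemma \ref{barrier} with $E=E_t$, and define $u_2$ by
\begin{equation*}
u=u_1+u_2-T\phi_0.
\end{equation*}
Then $Lu_2=g$ with $g=\mathbf{1}_{\{f\geq t\}}\psi$, and
\begin{equation*}
\|g/f\|_{L^2(Q)}\leq\frac{CM}t,\qquad\|u_2\|_{W(Q)}\leq\|u\|_{W(Q)}+C\|\phi_0\|_{L^1(I)}+CM.
\end{equation*}
By Lemma \ref{mixed} and (\ref{T}), the function $u_2-T\phi_0$ is continuous on $Q'$, and its increments are bounded by the second term on the right of (\ref{modulus}). It differs from $u$ by at most $CM|E_t|$ almost everywhere. Since $f>0$ almost everywhere, $|E_t|\rightarrow0$ as $t\rightarrow0$. Thus $u$ is a limit in $L^\infty(Q')$ of continuous functions. It therefore has a continuous representative, which satisfies (\ref{modulus}). This proves Conclusion (2).

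Conclusion (3) is a special case. The required decomposition of $\phi$ holds on every rectangle $Q\Subset\Omega$. If $\phi$ is locally bounded, take $\phi_0=0$. If $\phi$ has modulus $\rho$ in $y$, take $\phi_0(x)=\frac1{|J|}\int_J\phi(x,y)\,dy$, so that $|\psi|\leq\rho(|J|)$. Now let $\delta=|P-P'|$ be small, and put $\beta=\Gamma_f^{-1}(\delta)$ and $t=f(\beta)$. Then $E_t\subset[-\beta,\beta]$, and the inequality $\exp(-e^r)\leq1/r$ for $r>0$ gives $\delta\leq\beta t^2/C'$. By (\ref{modulus}) and (\ref{omega}),
\begin{equation*}
|u(P)-u(P')|\lesssim\beta+\frac{\sqrt\delta}t\lesssim\sqrt\beta\leq\beta^\gamma\leq\omega_f(\delta),
\end{equation*}
with constants independent of $P,P'\in Q'$. Covering $\overline{\Omega'}$ by finitely many rectangles $Q'$ gives this bound for all sufficiently close $P,P'\in\Omega'$. For the remaining pairs it suffices that $u$ is bounded on $\overline{\Omega'}$. This completes the proof of Theorem \ref{main}.

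\begin{remark}
For $f(x)=\exp(-|x|^{-\sigma})$ with any $\sigma>0$, the choice $t=\delta^{1/4}$ in (\ref{modulus}) gives the modulus of continuity $(\ln\frac1\delta)^{-1/\sigma}$. By comparison, (\ref{omega}) shows that $\omega_f(\delta)\gtrsim(\ln\ln\ln\frac1\delta)^{-\gamma/\sigma}$.
\end{remark}

\begin{remark}
\label{rem MPP}The inequality printed in \cite[Definition 5]{KoSa} has $\Omega$ in place of the rectangle $R$, and shows only the upper sign. In Step three of that paper it is applied on a rectangle to conclude that $u\in L^\infty$, and Definition \ref{def MPP} follows this usage. With the upper sign alone, Lemma \ref{squares} shows that $u$ is locally bounded above, and no more can be expected. Indeed, by Theorem \ref{max} the upper inequality holds for every nonnegative $\phi\in L^2_{\mathrm{loc}}$, while for $f=|x|^5$ the unbounded function $u=-(x^{12}+36y^2)^{-1/12}$ lies in $W$ near the origin and solves
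\begin{equation*}
u_{xx}+x^{10}u_{yy}=4x^{10}(x^{12}+36y^2)^{-13/12}\in L^2_{\mathrm{loc}}.
\end{equation*}
Conclusions (2) and (3) do not depend on how the $\mathcal{MPP}$ is formulated.
\end{remark}

\end{document}
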